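\documentclass[reqno, 12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newcommand \R {\mathbb{R}}
\newcommand \Oh {\mathcal{O}}
\newcommand \Hd {\mathcal{H}^{n-1}}
\DeclareMathOperator \supp {supp}
\DeclareMathOperator \Tr {Tr}
\DeclareMathOperator \vol {vol}

\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\title[Spectral uniqueness of radial potentials]
{A short proof of spectral uniqueness for radial semiclassical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Datchev, Hezari and Ventura that a radial, increasing potential well is determined among all smooth potentials by its semiclassical spectrum. We obtain an eikonal equation by expanding a square, and solve it by comparison with a cone. Neither the equality case of the isoperimetric inequality nor any information about critical points is used.
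\end{abstract}
\maketitle

\section{Introduction}

This note concerns the recovery of a real potential $V$ from the eigenvalues of $P_V = -h^2\Delta + V$. As in \cite{dhv}, we know in advance only that $V$ belongs to
\begin{equation}\label{e:class}
\{V \in C^\infty(\R^n) : P_V \textrm{ has a selfadjoint realization with domain containing } C_0^\infty(\R^n)\}.
\end{equation}

Fix $n \ge 2$ and $R_0>0$. The reference potential $V_0 \in C^\infty(\R^n)$ equals $R(|x|)$ on the ball $\{|x| \le R_0\}$, where $R(0)=0$ and $R'>0$ on $(0,R_0)$. Outside this ball it exceeds $\lambda_0 = R(R_0)$.

Write $E_j(V)$ for the $j$th min-max value of $P_V$. Below the essential spectrum these are the eigenvalues, counted with multiplicity. Agreement of the spectra up to $o(h^2)$ in $(-\infty,\lambda_0)$ is understood uniformly below each smaller energy, as in \cite[\S 2.3]{dh}:
\begin{equation}\label{e:agree}
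\sup_j \big|\min(E_j(V),\lambda) - \min(E_j(V_0),\lambda)\big| = o(h^2) \qquad \textrm{for each } \lambda<\lambda_0.
\end{equation}

\begin{thm}[\cite{dhv}]
Let $V$ belong to \eqref{e:class}, and suppose that \eqref{e:agree} holds as $h \to 0$, or merely along a sequence of values of $h$ tending to $0$. Then for some $x_0 \in \R^n$ we have $V(x-x_0) = V_0(x)$ when $|x|<R_0$, and $V(x-x_0) \ge \lambda_0$ otherwise.
\end{thm}

Take $V_0 = |x|^2$ and let $R_0 \to \infty$. The point $-x_0$ is the only zero of $V$, so it does not depend on $R_0$, and we obtain the following.

\begin{cor}[\cite{dhv}]
A potential in \eqref{e:class} whose spectrum agrees up to $o(h^2)$ with that of $-h^2\Delta+|x|^2$ is a translate of $|x|^2$.
\end{cor}

One dimensional results of this kind are due to Colin de Verdi\`ere \cite{c} and to Guillemin and Wang \cite{gw}. Some hypothesis on $V_0$ is needed: Guillemin and Hezari \cite{gh} construct nonisometric potentials with the same semiclassical trace invariants.

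In \cite{dhv}, Datchev, Hezari and Ventura prove the Theorem using two trace invariants and the isoperimetric inequality, and we keep these ingredients. Their argument, which reappears in the survey \cite{dh}, then has four steps. They show that the critical set of $V$ is null, and invert Abel transforms to recover two integrals over each level set. They then use the equality cases of the Cauchy--Schwarz and isoperimetric inequalities to see that almost all level sets are spheres on which $|\nabla V|$ is constant. Finally they integrate the gradient flow to make the spheres concentric.

The geometric problem is closely related to that of equality in the P\'olya--Szeg\H o inequality, solved by Brothers and Ziemer \cite{bz}. Ferone and Volpicelli \cite{fv} (see also Burchard and Ferone \cite[\S 2]{bf}) show that the level sets of an extremal, once they are known to be balls, are concentric because their radius is a $1$-Lipschitz function of position. We borrow the idea of using this function, but none of the results of these papers.

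Our simplification is that the level sets need not be identified first. The eikonal equation for $V$ follows by expanding a single square, in which nothing is divided by $|\nabla V|$. The resulting Lipschitz function lies above a cone with the same integral, and so equals that cone. This replaces all four steps above, and is done in \S\ref{s:main}.

There is also an analytic point. The trace formula requires compact sublevel sets, and discreteness of the spectrum does not provide them. In \cite{dhv} the formula is applied directly to $V$, while in \cite{dh} it is assumed that $V \to \infty$. With either of these granted, our proof ends with \S\ref{s:main}. The only purpose of \S\ref{s:infinity} is to justify the invariants for the whole class \eqref{e:class}, which we do using an inequality of Laptev and Weidl \cite{lw}.

\section{Review of the trace formula}\label{s:trace}

Let $W \ge 0$ be smooth, so that $P_W$ is essentially selfadjoint on $C_0^\infty(\R^n)$ \cite[Theorem X.28]{rs}. Suppose that $\{W \le \lambda'\}$ is compact. Then the spectrum of $P_W$ below $\lambda'$ is discrete, and for $f \in C^\infty(\R)$ supported in $(-\infty,\lambda')$ we have
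\begin{equation}\label{e:hr}
(2\pi h)^n \Tr f(P_W) = \int_{\R^{2n}} \Big( f(|\xi|^2+W) + \frac{h^2}{12} |\nabla W|^2 f'''(|\xi|^2+W)\Big) dx d\xi + \Oh(h^4).
\end{equation}
This expansion is due to Helffer and Robert \cite{hr}. It is stated under the present hypotheses in \cite[\S\S 1, 3]{gw}, with $\hbar^2 = 2h^2$. The growth of $W$ is irrelevant, since by Agmon estimates \cite[Chapter 6]{ds} flattening $W$ outside a large ball changes the trace by $\Oh(h^\infty)$. In particular, $P_W$ has $\Oh(h^{-n})$ eigenvalues below any fixed $\lambda<\lambda'$.

We choose $f$ so that the second term has a sign. Given a nonzero $\rho \in C_0^\infty((0,\lambda_0))$ with $\rho \ge 0$, put $\lambda = \max \supp \rho$ and
\[
f(E) = \int \rho(\mu) (\mu - E)_+^{1+n/2} d\mu.
\]
This function is smooth, nonnegative, nonincreasing and convex, and it vanishes on $[\lambda,\infty)$. By scaling in $\xi$, there is $c_n>0$ such that
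\[
\Phi(s) := \int_{\R^n} f(|\xi|^2+s) d\xi = c_n \int \rho(\mu)(\mu-s)_+^{n+1} d\mu.
\]
Let $g = -\Phi'''/12$. Then $\Phi$, $\Phi''$ and $g$ are nonincreasing, positive on $(-\infty,\lambda)$, and zero on $[\lambda,\infty)$. With the notation
\[
T(W) = (2\pi h)^n \Tr f(P_W), \qquad A(W) = \int \Phi(W) dx, \qquad D(W) = \int g(W)|\nabla W|^2 dx,
\]
formula \eqref{e:hr} says that if $W \ge \lambda_0$ outside a ball, then
\begin{equation}\label{e:trace}
T(W) = A(W) - h^2 D(W) + \Oh(h^4).
\end{equation}

\section{Proof of Theorem}\label{s:main}

From now on $h$ is small and is restricted to the values for which \eqref{e:agree} is assumed. Since $P_{V_0} \ge 0$, we have $h^2\|\nabla u\|^2 + \int V|u|^2 dx \ge -o(h^2)$ for each $u \in C_0^\infty(\R^n)$. Letting $h \to 0$ shows that $V \ge 0$.

By \eqref{e:agree}, applied at a level between $\lambda$ and $\lambda_0$, the spectrum of $P_V$ below $\lambda$ consists of $\Oh(h^{-n})$ eigenvalues. As $f$ is Lipschitz on $[0,\infty)$, it follows that
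\begin{equation}\label{e:data}
T(V) = T(V_0) + o(h^2) = A(V_0) - h^2 D(V_0) + o(h^2).
\end{equation}
All that we need from the spectrum is that, for every $\rho$,
\begin{equation}\label{e:inv}
A(V) = A(V_0), \qquad D(V) \le D(V_0).
\end{equation}
Whenever the trace formula applies to $V$, this is read off from \eqref{e:data}. The general case is treated in \S\ref{s:infinity}.

\medskip\noindent\emph{Volumes.}
Since $\rho$ is arbitrary, the first part of \eqref{e:inv} shows that the nondecreasing function $\mu \mapsto \int (\mu-V)_+^{n+1}dx$ is finite on $(0,\lambda_0)$, hence continuous, and equal to $\int (\mu-V_0)_+^{n+1}dx$. Differentiating $n+1$ times from the left, by dominated convergence, gives $\vol\{V<\mu\} = \vol\{V_0<\mu\}$ for $\mu<\lambda_0$. Equivalently,
\begin{equation}\label{e:equi}
\int b(V) dx = \int b(V_0) dx \qquad \textrm{for all Borel } b \ge 0 \textrm{ vanishing on } [\lambda_0,\infty).
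\end{equation}

\medskip\noindent\emph{The eikonal equation.}
Let $a = R' \circ R^{-1}$ on $[0,\lambda_0)$ and $a=0$ elsewhere, so that $|\nabla V_0| = a(V_0)$ on $\{V_0<\lambda_0\}$. By \eqref{e:equi},
\begin{equation}\label{e:square}
\int g(V) a(V)^2 dx = D(V_0).
\end{equation}
The isoperimetric inequality says that the boundary of an open set of finite volume has Hausdorff measure $\Hd$ at least that of the sphere enclosing the same volume (see \cite[Theorem 14.1]{m} and \cite[Proposition 3.62]{afp}). For $0<s<\lambda_0$ the set $\{V<s\}$ has the volume of the ball $\{V_0<s\}$, and its boundary lies in $\{V=s\}$. Hence, by the coarea formula,
\begin{equation}\label{e:cross}
\begin{split}
\int g(V)a(V)|\nabla V| dx &= \int_0^\lambda g(s)a(s) \Hd(\{V=s\}) ds \\
&\ge \int_0^\lambda g(s)a(s) \Hd(\{V_0=s\}) ds = D(V_0).
\end{split}
\end{equation}
Now expand a square, and use \eqref{e:square}, \eqref{e:cross} and \eqref{e:inv}:
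\[
\int g(V) \big(|\nabla V| - a(V)\big)^2 dx \le D(V) - 2D(V_0) + D(V_0) \le 0.
\]
The integrand is continuous, so $|\nabla V| = a(V)$ on $\{V<\lambda\}$. Since $\lambda$ can be taken arbitrarily close to $\lambda_0$, the same holds on $\{V<\lambda_0\}$.

\medskip\noindent\emph{Comparison with a cone.}
Consider the continuous function
\[
v = R_0 - R^{-1}(\min(V,\lambda_0)) \colon \R^n \to [0,R_0].
\]
On the open set $\{0<v<R_0\}$ it is smooth, with $|\nabla v| = |\nabla V|/a(V) = 1$. It is therefore $1$-Lipschitz on $\R^n$. Indeed, if $v(x)<v(y)$, then the segment from $x$ to $y$ contains a subsegment on which $v$ passes from $v(x)$ to $v(y)$ through strictly intermediate values, and the mean value theorem applies there.

The same construction applied to $V_0$ gives the cone $(R_0-|x|)_+$, so by \eqref{e:equi}
\begin{equation}\label{e:cone}
\sup v = R_0, \qquad \int v \, dx = \int (R_0-|x|)_+ dx.
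\end{equation}
An integrable Lipschitz function tends to zero at infinity, so $v(-x_0) = R_0$ for some $x_0$. The Lipschitz bound then gives
\[
v(x-x_0) \ge (R_0-|x|)_+ \qquad \textrm{for all } x \in \R^n.
\]
By \eqref{e:cone} these two continuous functions have the same integral, so they are equal. Thus $\min(V(x-x_0),\lambda_0) = \min(V_0(x),\lambda_0)$ for all $x$, which is the Theorem.

\section{Analysis at infinity}\label{s:infinity}

It remains to establish \eqref{e:inv} when the sublevel sets of $V$ are not known to be bounded. The sharp Lieb--Thirring inequality of Laptev and Weidl \cite{lw} states that, for $\gamma \ge 3/2$, $\mu \in \R$, $h>0$ and any smooth $W \ge 0$,
\[
(2\pi h)^n \Tr (\mu-P_W)_+^\gamma \le \int_{\R^{2n}} (\mu - |\xi|^2 - W)_+^\gamma dx d\xi.
\]
Taking $\gamma = 1+n/2$ and integrating against $\rho(\mu)$ gives
\begin{equation}\label{e:lw}
T(W) \le A(W).
\end{equation}
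We will use \eqref{e:trace} on a large ball and \eqref{e:lw} on the rest.

Fix a smooth $\chi \colon \R^n \to [0,1]$, supported in $\{|x|<2\}$ and equal to $1$ on $\{|x| \le 1\}$. For $L \ge 1$ put
\[
\varphi(x) = \lambda_0 \chi\Big(\frac xL\Big), \qquad
\theta(x) = \frac\pi2 \chi\Big(\frac x{2L}\Big), \qquad
\psi(x) = \lambda_0 - \lambda_0\chi\Big(\frac x{4L}\Big).
\]
Then $\varphi$ and $\psi$ have disjoint supports, and $\varphi\cos\theta = \psi\sin\theta = 0$. Formula \eqref{e:trace} applies to $V+\psi$ and to $V+\varphi+\psi$. Constants $C$ below are independent of $h$ and $L$.

\medskip\noindent\emph{The first invariant.}
The min-max principle and \eqref{e:lw} give $T(V+\psi) \le T(V) \le A(V)$. Letting $h \to 0$ and using \eqref{e:data}, we find
\[
\int_{\{|x| \le 4L\}} \Phi(V) dx \le A(V+\psi) \le A(V_0) \le A(V).
\]
Letting $L \to \infty$ proves $A(V) = A(V_0)$. Hence \eqref{e:equi}, which used only this identity, is available.

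\medskip\noindent\emph{The second invariant.}
We first show that
\begin{equation}\label{e:swap}
T(V) + T(V+\varphi+\psi) \le T(V+\psi) + T(V+\varphi) + Ch^2L^{-2}.
\end{equation}
The argument combines the IMS localization formula \cite[Theorem 3.2]{cfks} and Peierls' convexity inequality with a rotation of the kind used for excision in index theory (see for example \cite{b}).

Let $u_j$ and $w_k$ be orthonormal eigenfunctions of $P_V$ and $P_{V+\varphi+\psi}$ respectively, for all the eigenvalues below $\lambda$. There are at most $Ch^{-n}$ of them, because $P_{V+\varphi+\psi} \ge P_V$. The pairs
\[
(u_j \sin\theta, \ u_j\cos\theta), \qquad (w_k\cos\theta, \ -w_k\sin\theta)
\]
together form an orthonormal family in $L^2(\R^n) \oplus L^2(\R^n)$. Let $Q$ be the quadratic form of $H = P_{V+\psi} \oplus P_{V+\varphi}$. We have
\begin{gather*}
|\nabla (u\sin\theta)|^2 + |\nabla (u\cos\theta)|^2 = |\nabla u|^2 + |\nabla\theta|^2|u|^2, \\
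\psi\sin^2\theta + \varphi\cos^2\theta = 0, \qquad \psi\cos^2\theta + \varphi\sin^2\theta = \varphi+\psi.
\end{gather*}
So if $e$ is one of the pairs and $E$ is the corresponding eigenvalue, then $E \le Q(e) \le E + Ch^2L^{-2}$. Since $f$ is Lipschitz on $[0,\infty)$ and convex, Jensen's inequality for the spectral measure of $e$ gives
\[
f(E) - Ch^2L^{-2} \le f(Q(e)) \le \langle f(H)e,e\rangle.
\]
As $f \ge 0$, the sum of the right side over the family is at most $\Tr f(H)$. Multiplying by $(2\pi h)^n$ proves \eqref{e:swap}.

In \eqref{e:swap} we now use \eqref{e:data} for $T(V)$, \eqref{e:lw} for $T(V+\varphi)$, and \eqref{e:trace} for the other two terms. The terms of order $h^0$ cancel, because $A(V) = A(V_0)$ and, by the disjointness of supports,
\[
\Phi(V) + \Phi(V+\varphi+\psi) = \Phi(V+\psi) + \Phi(V+\varphi).
\]
Divide by $h^2$ and let $h \to 0$ with $L$ fixed. Writing $W = V+\varphi$, we obtain
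\begin{equation}\label{e:local}
\int \big( g(V)|\nabla V|^2 - g(W)|\nabla W|^2 \big) dx = D(V+\psi) - D(V+\varphi+\psi) \le D(V_0) + CL^{-2},
\end{equation}
where the integrand vanishes off $\supp\varphi$.

Finally we remove the cutoff. Since $|\nabla W|^2 \le |\nabla V|^2 + 2\nabla W\cdot\nabla\varphi$, the integrand in \eqref{e:local} is at least
\[
\big(g(V)-g(W)\big)|\nabla V|^2 - 2g(W)\nabla W\cdot\nabla\varphi.
\]
The first term is nonnegative, and equals $g(V)|\nabla V|^2$ on $\{|x| \le L\}$. For the second we integrate by parts, and use $0 \le \Phi''(W) \le \Phi''(V)$ and \eqref{e:equi}:
\[
2\int g(W)\nabla W\cdot\nabla\varphi \, dx = \frac16\int \Phi''(W)\Delta\varphi \, dx \le CL^{-2}\int \Phi''(V_0) dx.
\]
The last integral is finite. Therefore
\[
\int_{\{|x| \le L\}} g(V)|\nabla V|^2 dx \le D(V_0) + CL^{-2},
\]
and letting $L \to \infty$ completes the proof of \eqref{e:inv}.

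\end{document}
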